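\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\msp}{\mathsf{msp}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\emb}{\mathsf{emb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Comment}[1]{&&[\mbox{from #1}]}

\title{Black-Box Secret Sharing Can Be Exponentially Harder\\
Than Secret Sharing over Every Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A black-box secret sharing scheme works over all finite abelian groups at once,
and it yields a linear scheme of the same size over every field.
We show that the converse fails by an exponential factor.
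We construct a partial access structure on $n$ parties for which a single matrix
with entries $0,\pm1$ is an ideal scheme over every field,
while every black-box scheme has size $2^{\Omega(n^{1/9})}$.
We also show that replacing an ideal scheme over $\F_p$ by a scheme over $\Z/p^k$
requires size $n^{\Theta(k)}$ in the worst case, for $k\le n^{1/18}$,
even for complete access structures.
In the other direction, small schemes over $\Q$ and over all of the rings $\Z/p^k$
always yield a small black-box scheme.
\end{abstract}

\section{Introduction}

An \textit{access structure} on $n$ parties is a pair $\Gamma=(\cA,\cB)$
of disjoint nonempty families of sets of parties.
The family $\cA$ of \textit{qualified} sets is closed under taking supersets,
and the family $\cB$ of \textit{forbidden} sets is closed under taking subsets.
The structure is \textit{complete} if every set is qualified or forbidden,
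and is \textit{partial} otherwise.
For example, threshold structures are complete
and near-threshold (or ramp) structures are partial.

Let $R$ be a commutative ring and let $\eps=(1,0,\dots,0)$.
Consider a matrix $M$ over $R$, each row of which is owned by one party,
and write $M_S$ for the rows owned by the members of a set $S$.
We call $M$ an \textit{$R$-scheme} for $\Gamma$
(or a \textit{monotone span program} \cite{KW}) if the following hold:
\begin{itemize}
\item[(R)] For each $A\in\cA$ there is a row vector $\lambda$ with $\lambda M_A=\eps$.
\item[(P)] For each $B\in\cB$ there is a column vector $\kappa$ with
$M_B\kappa=0$ and $\eps\kappa=1$.
\end{itemize}
The \textit{size} of the scheme is its number of rows,
and the scheme is \textit{ideal} if no party owns more than one row.
The least size of an $R$-scheme for $\Gamma$ is denoted by $\msp_R(\Gamma)$.

To share a secret, one forms a vector $x$ whose first entry is the secret and
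whose other entries are independent and uniform,
and gives each entry of $Mx$ to the owner of the corresponding row.
If $R$ is a finite field or a ring $\Z/q$,
then (R) says exactly that qualified sets can recover the secret,
and (P) says exactly that forbidden sets learn nothing about it.
An integer matrix can be applied to vectors over any finite abelian group.
If it works for all such groups,
with integer reconstruction coefficients that do not depend on the group,
then it is a \textit{black-box scheme} \cite{DF}.
These are the same as the $\Z$-schemes \cite{CF,CX}.
They are needed when the order of the group is secret or hard to compute.

A $\Z$-scheme is an $R$-scheme for every $R$. In particular,
\begin{align}
\msp_{\Z}(\Gamma)\ \ge\ \max_{K\text{ a field}}\ \msp_K(\Gamma).
\label{eq:local}
\end{align}
The \textit{local-global problem} for black-box secret sharing asks whether the
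left side of \eqref{eq:local} is bounded by a polynomial in $n$ and the right side.
The related \textit{lifting problem} asks how much larger
$\msp_{\Z/p^k}(\Gamma)$ can be than $\msp_{\F_p}(\Gamma)$.
To our knowledge, neither has been answered for general access structures.

In the special cases that have been studied, little or nothing is lost.
Beimel and Chor \cite{BC} showed that a complete structure which is ideal over the
binary and ternary domains is ideal over all finite domains.
Its matroid is then regular,
and a totally unimodular representation gives an ideal $\Z$-scheme.
Cramer and Fehr \cite{CF} constructed threshold $\Z$-schemes of size $O(n\log n)$
and proved their optimality by reducing modulo~$2$.
Cramer and Xing \cite{CX} obtained near-threshold $\Z$-schemes of size $O(n)$
by gluing together suitable codes over the prime fields.
Particular families of schemes were lifted from finite fields to $\Z/p^k$
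and to Galois rings in \cite{Abspoel,CRX}, for use in secure computation.

It is also known that the choice of field matters.
Beimel and Weinreb \cite{BW} gave superpolynomial separations between fields of
different characteristics, and Pitassi and Robere \cite{PR} gave exponential ones.
Their structures are hard over $\Z$ because they are hard over some field.
The superpolynomial lower bounds for $\Z$-schemes that we know of
all come from \eqref{eq:local} in this way,
so they cannot separate its two sides.

We answer the local-global problem in the negative.
The \textit{forest access structure} (defined in Section~\ref{sec:forest})
has an ideal scheme over every field,
but needs size $2^{\Omega(n^{1/9})}$ over $\Z$.
This structure is partial.
By the result of Beimel and Chor, an example that is ideal over every field has to be.
We do not settle whether a complete structure with non-ideal, polynomial-size
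schemes over all fields can be hard over $\Z$.
For the lifting problem our answer does apply to complete structures:
starting from an ideal $\F_p$-scheme,
the worst-case size over $\Z/p^k$ is $n^{\Theta(k)}$ for $k\le n^{1/18}$.

The forest access structure comes from a system of linear equations,
one part of which is inconsistent in characteristic $p$
and another part in all other characteristics.
Joining two parts with opposite dependence on the characteristic is an idea used by
Dougherty, Freiling, and Zeger \cite{DFZ} in network coding.
Our main step (in Section~\ref{sec:padic}) is to show that,
as far as polynomials of low degree can tell,
the system has a Boolean solution up to a $p$-adically small error.
It uses the device of evaluating a counting formula at a fractional argument,
which is familiar from sum-of-squares lower bounds \cite{Grigoriev,Potechin}.
A related effect, in which a discrepancy equal to a power of $p$ is invisible to
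low-degree proofs over $\F_p$, was found by Beame and Riis \cite{BR}.
We then pass from degree to size (in Section~\ref{sec:bound}) by adapting to $\Z/p^k$
the rank method of Razborov \cite{Razborov} and G\'al \cite{Gal}
and the lifting argument of \cite{PR,dRMNPRV}.

Section~\ref{sec:upper} gives the upper bound for the lifting problem.
It also shows that a local-global principle does hold
once the finite fields are replaced by the rings $\Z/p^k$.

Throughout, $p$ is a fixed prime and implied constants may depend on $p$.
We write $\nu$ for the $p$-adic valuation on $\Q$, with $\nu(0)=\infty$.
Also, $[t]=\{1,\dots,t\}$ and $(m)_r=m(m-1)\cdots(m-r+1)$.

\section{Forest access structure}
\label{sec:forest}

Let $d\ge1$ be an integer, let $q_0$ be the least power of $p$ greater than $2d$,
and put
\begin{align}
h=7d+2,\qquad m_1=q_0-1,\qquad m_2=2q_0-1.
\label{eq:params}
\end{align}
Thus $2d\le m_1<2pd$ and $m_2=2m_1+1<4pd$.

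For $m\in\{m_1,m_2\}$, take disjoint sets $U_0,\dots,U_h$, each of size $m$.
We call these sets \textit{layers} and their elements \textit{slots}.
Introduce a variable $o_u$ for each slot $u$,
and a variable $x_{u,c,v}$ for each $j\in[h]$, $u\in U_{j-1}$, $v\in U_j$,
and \textit{color} $c\in\Z/p$.
The \textit{forest equations} are the following, where $j$ ranges over $[h]$:
\begin{align}
\sum_{v\in U_j}x_{u,c,v}&=o_u &&(u\in U_{j-1},\ c\in\Z/p)\label{eq:child}\\
\sum_{u\in U_{j-1}}\ \sum_{c\in\Z/p}x_{u,c,v}&=o_v &&(v\in U_j)\label{eq:parent}\\
o_v&=1 &&(v\in U_1)\label{eq:full}\\
o_v&=0 &&(v\in U_h).\label{eq:empty}
\end{align}
One may read $o_u$ as saying that $u$ is occupied,
and $x_{u,c,v}$ as saying that $v$ is the child of $u$ of color $c$.
The equations then describe a $p$-ary forest
which fills layer $1$ and misses layer $h$.

Each equation in \eqref{eq:child} and \eqref{eq:parent} has the form
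$w_1+\dots+w_r=o$. We replace it by
\begin{align}
y_1=w_1,\qquad y_i=y_{i-1}+w_i\quad(2\le i\le r),\qquad y_r=o,
\label{eq:short}
\end{align}
using new variables $y_1,\dots,y_r$ for each equation.
Call the resulting system $\Phi_m$.
It has $3hpm^2+(h+1)m$ variables and $2hpm^2+hpm+hm+2m$ equations,
and both numbers are at most $4hpm^2$.

Let $\Phi$ be the union of $\Phi_{m_1}$ and $\Phi_{m_2}$,
on disjoint sets of variables, and rename its variables $Z_1,\dots,Z_N$.
Since $h\le9d$, both $N$ and the number of equations of $\Phi$ are at most $Cd^3$,
where $C=720p^3$.
Write each equation $e$ of $\Phi$ as $\ell_e=0$, where
$$\ell_e=\sum_{i\in I(e)}\gamma_{e,i}Z_i-\beta_e,
\qquad |I(e)|\le3,\quad \gamma_{e,i}=\pm1,\quad \beta_e\in\{0,1\}.$$
We say that $\alpha\in\{0,1\}^{I(e)}$ \textit{violates} $e$
if the integer $\ell_e(\alpha)$ is nonzero.
In that case $\ell_e(\alpha)\in\{\pm1,\pm2\}$.

Now let $\tau\ge2$ be an integer and put $t=3Cd^2\tau$.
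The parties are the pairs $(e,a)$,
where $e$ is an equation of $\Phi$ and $a\in\{0,\dots,t\}^{I(e)}$.
Define an integer matrix $M$ whose first column corresponds to a variable $\xi$
(the secret) and whose other columns correspond to variables $\eta_{i,l}$,
for $i\in[N]$ and $0\le l\le t$.
The party $(e,a)$ owns a single row, namely the linear form
\begin{align}
\sum_{i\in I(e)}\gamma_{e,i}\,\eta_{i,a_i}-\beta_e\,\xi.
\label{eq:row}
\end{align}
For $a\in\{0,\dots,t\}^N$ and $b\in\{0,1\}^{[N]\times\{0,\dots,t\}}$, let
\begin{align*}
A_a&=\{(e,a|_{I(e)}) : e\text{ is an equation of }\Phi\}\\
B_b&=\{(e,a') : (b_{i,a'_i})_{i\in I(e)}\text{ does not violate }e\}.
\end{align*}
The qualified sets of the \textit{forest access structure} $\Gamma_{d,\tau}$
are the supersets of the sets $A_a$,
and its forbidden sets are the subsets of the sets $B_b$.
The number of parties is at most
\begin{align}
Cd^3(t+1)^3\le C'd^9\tau^3,\qquad\text{where } C'=216\,C^4.
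\label{eq:parties}
\end{align}

\begin{theorem}
No set is both qualified and forbidden in $\Gamma_{d,\tau}$,
and the matrix $M$ is an ideal $K$-scheme for $\Gamma_{d,\tau}$ over every field $K$.
\label{thm:fields}
\end{theorem}

\begin{proof}
We first show that $\Phi$ has no solution over $K$.
Given a solution of $\Phi_m$, let $\sigma_j=\sum_{u\in U_j}o_u$.
Summing \eqref{eq:child} over $u$ and $c$, and \eqref{eq:parent} over $v$,
gives $\sigma_j=p\sigma_{j-1}$.
Also, $\sigma_1=m$ by \eqref{eq:full} and $\sigma_h=0$ by \eqref{eq:empty}.
Hence, in $K$,
\begin{align}
p\sigma_0&=m\label{eq:top}\\
p^{h-1}m&=0.\label{eq:bottom}
\end{align}
If $K$ has characteristic $p$, then \eqref{eq:top} is impossible,
since $m\equiv-1\pmod p$.
Otherwise \eqref{eq:bottom}, applied to both parts of $\Phi$, gives $m_1=m_2=0$ in $K$.
This is impossible since $m_2-2m_1=1$.

It follows that there are $\lambda_e\in K$ with $\sum_e\lambda_e\ell_e=1$.
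The rows owned by $A_a$ are obtained from the $\ell_e$ by replacing each $Z_i$ by
$\eta_{i,a_i}$ and multiplying the constant terms by $\xi$.
So the same combination of these rows equals $\xi$, which proves (R).
By \eqref{eq:row}, every row owned by $B_b$ vanishes at $(\xi,\eta)=(1,b)$,
which proves (P).
No set can satisfy both conditions,
since this would give $1=\eps\kappa=\lambda M_S\kappa=0$.
\end{proof}

\begin{theorem}
For every integer $k>6d$,
\begin{align}
\msp_{\Z}(\Gamma_{d,\tau})\ \ge\ \msp_{\Z/p^k}(\Gamma_{d,\tau})\ \ge\ \tau^d/2.
\label{eq:main}
\end{align}
\label{thm:main}
\end{theorem}

The first inequality follows by reducing a $\Z$-scheme modulo $p^k$.
The second is proved in Sections \ref{sec:padic} and~\ref{sec:bound}.

In the next two results we increase the number of parties to exactly $n$
by adding parties that have no effect on whether a set is qualified or forbidden.
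Such parties need no rows, and any rows they own can be deleted,
so $\msp_R$ is unchanged.

\begin{corollary}
For all sufficiently large $n$, there is an explicit access structure on $n$ parties
which has an ideal scheme over every field,
but for which every black-box scheme has size $2^{\Omega(n^{1/9})}$.
\label{cor:separation}
\end{corollary}

\begin{proof}
Take $\tau=2$ and $d=\lfloor(n/(8C'))^{1/9}\rfloor$,
and apply \eqref{eq:parties} and Theorems \ref{thm:fields} and~\ref{thm:main}.
\end{proof}

\begin{corollary}
Let $n$ be sufficiently large and let $7\le k\le n^{1/18}$.
Among the complete access structures on $n$ parties that have an ideal $\F_p$-scheme,
the largest value of $\msp_{\Z/p^k}$ lies between $n^{k/100}$ and $(2n+1)^k$.
\label{cor:lifting}
\end{corollary}

\begin{proof}
The upper bound is proved in Theorem~\ref{thm:lift}.
For the lower bound, take $d=\lfloor(k-1)/6\rfloor$ and
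$\tau=\lfloor(n/(C'd^9))^{1/3}\rfloor$.
Then $k>6d$ and $d\ge k/12$.
Since $d^9\le n^{1/2}$, we also have $\tau\ge n^{1/7}$ for large $n$.

Let $\Gamma'$ be the complete structure in which a set $S$ is qualified
if and only if $\eps$ is in the row space of $M_S$ over $\F_p$.
By linear algebra, $M$ is an ideal $\F_p$-scheme for $\Gamma'$.
By Theorem~\ref{thm:fields}, the qualified sets of $\Gamma_{d,\tau}$ are qualified
in $\Gamma'$ and its forbidden sets are forbidden in $\Gamma'$.
So every scheme for $\Gamma'$ is a scheme for $\Gamma_{d,\tau}$,
and \eqref{eq:main} gives
$\msp_{\Z/p^k}(\Gamma')\ge n^{k/84}/2\ge n^{k/100}$.
\end{proof}

\section{A $p$-adic near-solution of the forest equations}
\label{sec:padic}

A forest with $m/p$ roots would fill layer $1$ exactly.
It would have $p^{h-1}m$ nodes in layer $h$,
and this number is $p$-adically close to zero.
No such forest fits into the slots.
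However, the formula for the probability that a randomly placed forest
contains a given small pattern still makes sense for these parameters.
We use that formula to define a linear functional on polynomials.

\begin{lemma}
Let $m\in\{m_1,m_2\}$.
There is a $\Q$-linear functional $L_m$ on the polynomials of degree at most $d$
in the variables of $\Phi_m$, such that $L_m(1)=1$ and
\begin{align}
\nu(L_m(f))&\ge-6\deg f &&\text{if }\deg f\le d\label{eq:L1}\\
L_m((Z^2-Z)f)&=0 &&\text{if }\deg f\le d-2\label{eq:L2}\\
\nu(L_m(\ell_ef))&\ge h-7(1+\deg f) &&\text{if }\deg f\le d-1\label{eq:L3}
\end{align}
for every nonzero polynomial $f$ with integer coefficients,
every variable $Z$, and every equation $e$ of $\Phi_m$.
\label{lem:functional}
\end{lemma}

\begin{proof}
We define $L_m$ on polynomials in the variables $o_u$ and $x_{u,c,v}$.
Other polynomials are evaluated by first substituting $y_i=w_1+\dots+w_i$
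for each variable $y_i$ in \eqref{eq:short}.
This substitution keeps coefficients integral and does not raise degrees.
It turns the last equation in \eqref{eq:short} into
\eqref{eq:child} or \eqref{eq:parent}, and the others into $0=0$.

A \textit{pattern} is a pair $F=(V,E)$, where $V$ is a set of slots and
$E$ is a set of triples $(u,c,v)$, with $u,v\in V$, that index variables $x_{u,c,v}$.
The pattern of a monomial $\mu$ consists of all slots appearing in the subscripts
of its variables, together with the triples of its $x$-variables.
It satisfies
\begin{align}
|V|\le2\deg\mu\qquad\text{and}\qquad|E|\le\deg\mu.
\label{eq:small}
\end{align}
We write $F+v$ for the result of adding a slot to $F$,
and $F+(u,c,v)$ for the result of adding a triple and its two slots.
Let $n_j(F)=|V\cap U_j|$.

For an integer $s\ge0$, let $T_s$ be the forest whose nodes at level $j$
(for $0\le j\le h$) are the tuples $(r,c_1,\dots,c_j)$ with $r\in[s]$ and
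$c_1,\dots,c_j\in\Z/p$.
The nodes with a given $r$ form one tree.
An \textit{embedding} of $F$ in $T_s$ is an injective map $\varphi:V\to T_s$
which sends $V\cap U_j$ into level $j$ for each $j$,
and which satisfies $\varphi(v)=(\varphi(u),c)$ for all $(u,c,v)\in E$.
Let $g_i(F)$ be the number of embeddings in $T_i$ whose image meets all $i$ trees.
Then the number of embeddings in $T_s$ is
\begin{align}
\emb_F(s)=\sum_{i=0}^{|V|}g_i(F)\binom{s}{i}.
\label{eq:emb}
\end{align}
We regard \eqref{eq:emb} as a polynomial in $s$.
For a monomial $\mu$ of degree at most $d$ with pattern $F$, define
\begin{align}
L_m(\mu)=\frac{\emb_F(m/p)}{\prod_{j=0}^h(m)_{n_j(F)}}.
\label{eq:def}
\end{align}
The denominator is nonzero because $n_j(F)\le2d\le m$.
The empty pattern has one embedding, so $L_m(1)=1$.

\medskip\noindent\textbf{Proof of \eqref{eq:L1}.}
For $0\le i<2d$ we have $m-i\equiv-(i+1)\pmod{q_0}$ and $i+1<q_0$,
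so $\nu(m-i)=\nu(i+1)$.
Therefore $\nu((m)_r)=\nu(r!)\le r$ for $r\le2d$,
and the denominator in \eqref{eq:def} has valuation at most $|V|$.
Also,
$$\binom{m/p}{i}=\frac{m(m-p)\cdots(m-(i-1)p)}{p^i\,i!}$$
has valuation at least $-2i$. Thus
\begin{align}
\nu(L_m(\mu))
&\ge\min_i\nu(g_i(F))-3|V| \Comment{\eqref{eq:emb}, \eqref{eq:def}}\notag\\
&\ge\min_i\nu(g_i(F))-6\deg\mu. \Comment{\eqref{eq:small}}\label{eq:val}
\end{align}
The numbers $g_i(F)$ are integers, so \eqref{eq:L1} follows.

\medskip\noindent\textbf{Proof of \eqref{eq:L2}.}
If $w$ is one of the variables $o_u$ or $x_{u,c,v}$,
then $w^2\mu$ and $w\mu$ have the same pattern.
For the remaining variables we have
$$y_i^2-y_i=\sum_{l\le i}(w_l^2-w_l)+2\sum_{l<l'\le i}w_lw_{l'}.$$
So it suffices to show that a pattern containing the triples of two different
summands of one equation has no embeddings.
For \eqref{eq:child}, the triples $(u,c,v)$ and $(u,c,v')$ force
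$\varphi(v)=\varphi(v')$, and hence $v=v'$.
For \eqref{eq:parent}, the triples $(u,c,v)$ and $(u',c',v)$ force
$(\varphi(u),c)=(\varphi(u'),c')$, and hence $(u,c)=(u',c')$.

\medskip\noindent\textbf{Proof of \eqref{eq:L3}.}
It suffices to multiply each of \eqref{eq:child}--\eqref{eq:empty}
by a monomial $\mu$ of degree at most $d-1$ in the variables $o_u$ and $x_{u,c,v}$.
In the first three cases the two sides will have exactly the same value under $L_m$.

\medskip\noindent\textbf{Case (i)}: Equation \eqref{eq:child}.
Let $F=(V,E)$ be the pattern of $\mu o_u$.
The pattern of $\mu x_{u,c,v}$ is then $F+(u,c,v)$.
We have $n_j(F)\le2d-2<m$, so $U_j\setminus V$ is nonempty.
Let $v^*$ be any of its elements.

For an embedding $\varphi$ of $F$, the node $(\varphi(u),c)$ either
equals $\varphi(v)$ for exactly one $v\in V\cap U_j$,
or is outside the image of $\varphi$.
The embeddings of the first kind, for a given $v$,
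are the embeddings of $F+(u,c,v)$.
Those of the second kind correspond bijectively to the embeddings of $F+(u,c,v^*)$.
Hence
\begin{align}
\emb_F(s)=\sum_{v\in V\cap U_j}\emb_{F+(u,c,v)}(s)+\emb_{F+(u,c,v^*)}(s).
\label{eq:split}
\end{align}
This holds for all integers $s\ge0$, so it also holds at $s=m/p$.
In \eqref{eq:def}, the patterns in the sum have the same denominator as $F$.
The last pattern has the additional factor $m-n_j(F)$ in its denominator,
and this is also the number of choices for $v^*$.
Dividing \eqref{eq:split} by the denominator for $F$ therefore gives
$L_m(\mu o_u)=\sum_{v\in U_j}L_m(\mu x_{u,c,v})$.

\medskip\noindent\textbf{Case (ii)}: Equation \eqref{eq:parent}.
Let $F=(V,E)$ be the pattern of $\mu o_v$.
Classify the embeddings $\varphi$ of $F$ by the last coordinate $c$ of $\varphi(v)$,
and by which slot, if any, is mapped to the parent of $\varphi(v)$.
For any $u^*\in U_{j-1}\setminus V$, this gives
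$$\emb_F(s)=\sum_{c\in\Z/p}\Bigl(\,\sum_{u\in V\cap U_{j-1}}\emb_{F+(u,c,v)}(s)
+\emb_{F+(u^*,c,v)}(s)\Bigr).$$
There are $m-n_{j-1}(F)>0$ choices for $u^*$, and as in Case (i) we obtain
$L_m(\mu o_v)=\sum_{u,c}L_m(\mu x_{u,c,v})$.

\medskip\noindent\textbf{Case (iii)}: Equation \eqref{eq:full}.
Let $F=(V,E)$ be the pattern of $\mu$.
If $v\in V$, then $\mu o_v$ has the same pattern.
Otherwise, since $T_s$ has $ps$ nodes at level $1$,
$$\emb_{F+v}(s)=(ps-n_1(F))\,\emb_F(s).$$
At $s=m/p$ the new factor is $m-n_1(F)$,
which cancels the new factor in the denominator.
Either way, $L_m(\mu o_v)=L_m(\mu)$.

\medskip\noindent\textbf{Case (iv)}: Equation \eqref{eq:empty}.
Let $F=(V,E)$ be the pattern of $\mu o_v$, where $v\in U_h$.
Let $J$ be the set of all $j\in[h]$ such that $E$ has no triple
joining $U_{j-1}$ to $U_j$.
By \eqref{eq:small}, $|J|\ge h-(1+\deg\mu)$.

Let $\theta\in(\Z/p)^J$ act on $T_i$ by adding $\theta_j$ to the coordinate $c_j$
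of every node that has such a coordinate, for each $j\in J$.
This action preserves levels, trees, and the parent relation,
and it leaves $c_j$ unchanged for $j\notin J$.
So it permutes the embeddings counted by $g_i(F)$.
It does so freely, because no nonzero $\theta$ fixes the level-$h$ node $\varphi(v)$.
Therefore $p^{|J|}$ divides every $g_i(F)$, and \eqref{eq:val} gives
$\nu(L_m(\mu o_v))\ge h-7(1+\deg\mu)$.
\end{proof}

For $I\subseteq[N]$ and $\alpha\in\{0,1\}^I$, let
$$\delta_\alpha=\prod_{i\in I:\ \alpha_i=1}Z_i\ \prod_{i\in I:\ \alpha_i=0}(1-Z_i).$$

\begin{theorem}
Let $k>6d$ and $R=\Z/p^k$.
There is an $R$-linear map $L:R[Z_1,\dots,Z_N]\to R$ such that
\begin{align}
L(1)&\ne0\label{eq:M1}\\
L((Z_i^2-Z_i)f)&=0 &&\text{if }\deg f\le d-2\label{eq:M2}\\
L(\delta_\alpha f)&=0
&&\text{if $\alpha$ violates $e$ and }|I(e)|+\deg f\le d-1.\label{eq:M3}
\end{align}
\label{thm:functional}
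\end{theorem}

\begin{proof}
Each monomial of degree at most $d$ factors uniquely as $\mu_1\mu_2$,
where $\mu_1$ and $\mu_2$ use the variables of $\Phi_{m_1}$ and $\Phi_{m_2}$,
respectively.
Put $L^*(\mu_1\mu_2)=L_{m_1}(\mu_1)L_{m_2}(\mu_2)$ and extend linearly.
Then $L^*(1)=1$.
Valuations and degrees both add under multiplication.
So, for integer polynomials $f$ such that the argument of $L^*$
has degree at most $d$, we have
\begin{align}
\nu(L^*(f))&\ge-6d \Comment{\eqref{eq:L1}}\label{eq:S1}\\
L^*((Z_i^2-Z_i)f)&=0 \Comment{\eqref{eq:L2}}\label{eq:S2}\\
\nu(L^*(\ell_ef))&\ge h-7d=2.
\Comment{\eqref{eq:params}, \eqref{eq:L1}, \eqref{eq:L3}}\label{eq:S3}
\end{align}
Suppose that $\alpha$ violates $e$ and $|I(e)|+\deg f\le d-1$.
We have $\ell_e-\ell_e(\alpha)=\sum_{i\in I(e)}\gamma_{e,i}(Z_i-\alpha_i)$,
and $(Z_i-\alpha_i)\delta_\alpha$ is divisible by $Z_i^2-Z_i$.
Hence \eqref{eq:S2} gives
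$$L^*(\ell_e\delta_\alpha f)=\ell_e(\alpha)\,L^*(\delta_\alpha f).$$
Since $\ell_e(\alpha)\in\{\pm1,\pm2\}$,
it follows from \eqref{eq:S3} that $\nu(L^*(\delta_\alpha f))\ge1$.

By \eqref{eq:S1} and the assumption $k-1\ge6d$,
the number $p^{k-1}L^*(\mu)$ has denominator prime to $p$
for every monomial $\mu$ of degree at most $d$.
Let $L(\mu)$ be its residue modulo $p^k$,
and let $L$ vanish on monomials of higher degree.
Then $L(1)=p^{k-1}\ne0$.
Condition \eqref{eq:M2} follows from \eqref{eq:S2},
and \eqref{eq:M3} holds because $\nu(p^{k-1}L^*(\delta_\alpha f))\ge k$.
\end{proof}

This already separates $\Z$ from all fields in proof complexity.
Consider the $3$-CNF formula with one clause excluding each assignment $\alpha$
that violates an equation of $\Phi$.
A \textit{Nullstellensatz refutation} of it over $R$ writes $1$ as a sum of
multiples of these $\delta_\alpha$ and of the $Z_i^2-Z_i$ in $R[Z_1,\dots,Z_N]$.
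The \textit{degree} of the refutation is the largest degree of a summand.

\begin{corollary}
This formula has $O(d^3)$ variables and clauses,
and has a Nullstellensatz refutation of degree at most $3$ over every field.
Every refutation over $\Z$, or over $\Z/p^k$ with $k>6d$, has degree at least $d$.
\end{corollary}

\begin{proof}
Over a field, combine the identity $\sum_e\lambda_e\ell_e=1$
from the proof of Theorem~\ref{thm:fields}
with the interpolation formula $\ell_e=\sum_\alpha\ell_e(\alpha)\delta_\alpha$.
Over $\Z/p^k$, applying $L$ to a refutation of degree less than $d$
would give $L(1)=0$.
A refutation over $\Z$ reduces to one over $\Z/p^k$.
\end{proof}

\section{Proof of the lower bound for the forest access structure}
\label{sec:bound}

In this section $R=\Z/p^k$, where $k>6d$.
For a matrix $X$ over $R$, let $\rank(X)$ be the least $r$ such that
$X=X_1X_2$ for some matrix $X_1$ with $r$ columns.
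Equivalently, it is the least number of vectors whose span contains
all of the columns of $X$.
Directly from the definition,
\begin{align}
\rank(X+X')\le\rank(X)+\rank(X')
\qquad\text{and}\qquad
\rank(PXP')\le\rank(X).
\label{eq:rank}
\end{align}
We need two further facts about this rank.

\begin{lemma}
If $\omega$ is a nonzero element of $R$ and $I_r$ is the $r\times r$ identity matrix,
then $\rank(\omega I_r)=r$.
\label{lem:identity}
\end{lemma}

\begin{proof}
Let $r'=\rank(\omega I_r)$, so that $r'\le r$.
The group $(\omega R)^r$ is contained in an abelian group with $r'$ generators,
so it can itself be generated by $r'$ elements.
It is a direct sum of $r$ nontrivial cyclic $p$-groups, so $r'\ge r$.
\end{proof}

The second fact is the inequality of Razborov and G\'al \cite{Razborov,Gal},
whose proof carries over to $R$.

\begin{lemma}
Let $(A_a)$ and $(B_b)$ be finite families of qualified and forbidden sets
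of an access structure,
and let $W$ be a matrix over $R$ with rows indexed by $a$ and columns indexed by $b$.
For each party $\pi$, let $W_\pi$ be the submatrix formed by
the rows with $\pi\in A_a$ and the columns with $\pi\notin B_b$.
If the structure has an $R$-scheme of size $s$, then
$$\rank(W)\le s\cdot\max_\pi\rank(W_\pi).$$
\label{lem:razborov}
\end{lemma}

\begin{proof}
Let $M'$ be the scheme.
Choose $\lambda_a$ for $A_a$ as in (R),
extended by zeros to the rows not owned by $A_a$,
and choose $\kappa_b$ for $B_b$ as in (P).
Then $\lambda_aM'\kappa_b=1$, so
\begin{align}
W(a,b)=\sum_{\rho=1}^s(\lambda_a)_\rho\ W(a,b)\ (M'\kappa_b)_\rho.
\label{eq:tiling}
\end{align}
Suppose that row $\rho$ is owned by $\pi$.
Then $(\lambda_a)_\rho=0$ unless $\pi\in A_a$,
and $(M'\kappa_b)_\rho=0$ unless $\pi\notin B_b$.
So the $\rho$th summand of \eqref{eq:tiling}, viewed as a matrix,
is obtained from $W_\pi$ by scaling rows and columns and padding with zeros.
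Now apply \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the map from Theorem~\ref{thm:functional}.
For $z\in\{0,1\}^N$, put
\begin{align}
\psi(z)=L\Bigl(\,\prod_{i=1}^N(z_i+Z_i-1)\Bigr)
=\sum_{S\subseteq[N]}L\Bigl(\,\prod_{i\in S}(Z_i-1)\Bigr)\prod_{i\notin S}z_i.
\label{eq:psi}
\end{align}
We apply Lemma~\ref{lem:razborov} to the sets $A_a$ and $B_b$
of Section~\ref{sec:forest} and the matrix
$$W(a,b)=\psi(b_{1,a_1},\dots,b_{N,a_N}).$$

First we bound $\rank(W)$ from below.
For $l\in[t]^N$, form the sum of the $2^N$ rows $a\in\prod_i\{0,l_i\}$,
giving each row the sign $(-1)^{|\{i\,:\,a_i=0\}|}$.
A term of \eqref{eq:psi} with $i\in S$ does not depend on $a_i$,
so it cancels in this sum.
Only $S=\varnothing$ remains, and the entry of the sum in column $b$ is
$$L(1)\prod_{i=1}^N(b_{i,l_i}-b_{i,0}).$$
For $l'\in[t]^N$, select the column $b$ whose entries $b_{i,l'_i}$ are $1$
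and whose other entries are $0$.
The displayed expression is then $L(1)$ if $l=l'$, and is $0$ otherwise.
So $L(1)I_{t^N}$ has the form $PWP'$, and
\begin{align}
\rank(W)&\ge t^N.
\Comment{\eqref{eq:M1}, \eqref{eq:rank}, Lemma~\ref{lem:identity}}
\label{eq:large}
\end{align}

Next, fix a party $\pi=(e,a')$ and a column $b$ of $W_\pi$, and write $I=I(e)$.
Since $\pi\notin B_b$, the assignment $\alpha=(b_{i,a'_i})_{i\in I}$ violates $e$.
Every row $a$ of $W_\pi$ agrees with $a'$ on $I$, and
$\prod_{i\in I}(\alpha_i+Z_i-1)=\pm\delta_\alpha$,
with a sign that depends only on $\alpha$.
Hence on these rows we have
$$W(a,b)=\pm\sum_{S\subseteq[N]\setminus I}
L\Bigl(\delta_\alpha\prod_{i\in S}(Z_i-1)\Bigr)\prod_{i\notin S\cup I}b_{i,a_i}.$$
By \eqref{eq:M3}, the terms with $|S\cup I|\le d-1$ vanish.
Each remaining product has at most $N-d$ factors, and each factor can be written as
$$b_{i,a_i}=b_{i,0}+\sum_{l=1}^t(b_{i,l}-b_{i,0})\,\mathbf{1}[a_i=l].$$
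So this column of $W_\pi$, as a function of $a$, lies in the span of the functions
$$\prod_{i\in T}\mathbf{1}[a_i=l_i]
\qquad(T\subseteq[N],\ |T|\le N-d,\ l\in[t]^T).$$
These functions do not depend on $b$. Counting them gives
\begin{align}
\rank(W_\pi)
&\le\sum_{r=d}^N\binom{N}{r}t^{N-r}\notag\\
&\le t^N\sum_{r\ge d}\Bigl(\frac{3N}{dt}\Bigr)^r
\Comment{$\binom{N}{r}\le(3N/r)^r$}\notag\\
&\le t^N\sum_{r\ge d}\tau^{-r}
\Comment{$N\le Cd^3$ and $t=3Cd^2\tau$}\notag\\
&\le2\,t^N\tau^{-d}.
\Comment{$\tau\ge2$}\label{eq:little}
\end{align}
If $\Gamma_{d,\tau}$ has an $R$-scheme of size $s$,
then Lemma~\ref{lem:razborov}, \eqref{eq:large}, and \eqref{eq:little}
give $t^N\le2s\,t^N\tau^{-d}$.
Thus $s\ge\tau^d/2$.
\end{proof}

Sharing many secrets at once does not lower the cost per secret.
In a scheme for $\sigma$ secrets, $\eps$ is replaced by the matrix $(I_\sigma\ \,0)$,
the vectors $\lambda$ and $\kappa$ become matrices, and $\eps\kappa=I_\sigma$.
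In \eqref{eq:tiling}, $(\lambda_a)_\rho$ is then a column vector,
$(M'\kappa_b)_\rho$ is a row vector,
and the left side becomes the block $W(a,b)I_\sigma$.
Each summand still has rank at most $\rank(W_\pi)$,
while the proof of \eqref{eq:large} gives $\rank(W\otimes I_\sigma)\ge\sigma t^N$.
So the size is at least $\sigma\tau^d/2$.
In particular, the bound $\tau^d/2$ holds over every Galois ring
of characteristic $p^k$.
Indeed, if the ring has degree $\sigma$,
then replacing each entry by its multiplication matrix over $R$
turns a scheme of size $s$ into one of size $\sigma s$ for $\sigma$ secrets.

\section{Black-box schemes from local schemes}
\label{sec:upper}

We now let $\Gamma$ be any access structure on $n$ parties.
Call an integer matrix $M$ \textit{private} if it satisfies (P) over $\Z$.
Say that $M$ \textit{reconstructs modulo $q$} if it satisfies (R) over $\Z/q$,
and that $M$ \textit{reconstructs the multiple $q$} if $q\eps$ is an integer
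combination of the rows of $M_A$ for every qualified set $A$.
Matrices that reconstruct only a multiple of the secret
were used by Cramer and Fehr \cite{CF}.

\begin{lemma}
If $\Gamma$ has a $\Z/q$-scheme of size $s$,
then there is a private integer matrix with $s$ rows and $2s+1$ columns
which reconstructs modulo $q$.
\label{lem:integer}
\end{lemma}

\begin{proof}
Conditions (R) and (P) depend only on the first column of the scheme
and on the subgroup of $(\Z/q)^s$ generated by the other columns.
This subgroup can be generated by $s$ elements,
so we may assume that there are $s+1$ columns.
Lift the entries to $\Z$ and append the columns of $qI_s$.
This preserves (R) modulo $q$.
For a forbidden set $B$, lift its vector $\kappa$ to $\Z$ with first entry $1$.
The rows owned by $B$ take values divisible by $q$ on this lift,
and the $s$ new coordinates can be chosen to cancel those values.
\end{proof}

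\begin{lemma}
Let $M$ be a private matrix with $s$ rows and $w$ columns which reconstructs modulo $q$,
and let $M'$ be a private matrix with $s'$ rows.
Then there is a private matrix $M''$ with $s+ws'$ rows such that:
\begin{itemize}
\item[(a)] If $M'$ reconstructs modulo $q'$, then $M''$ reconstructs modulo $qq'$.
\item[(b)] If $M'$ reconstructs the multiple $q$, then $M''$ is a $\Z$-scheme.
\end{itemize}
\label{lem:compose}
\end{lemma}

\begin{proof}
The input to $M''$ consists of an input $x=(x_1,\dots,x_w)$ to $M$,
where $x_1$ is the secret, and of $w$ further vectors $r_1,\dots,r_w$.
The output consists of $Mx$ and the vectors $M'(x_i,r_i)$ for $i\in[w]$,
with each row keeping its owner.
In other words, every coordinate of $x$ is shared again using $M'$.

Let $B$ be forbidden, and let $\kappa$ and $\kappa'$ be its vectors for $M$ and $M'$.
Setting $x=\kappa$ and $(x_i,r_i)=\kappa_i\kappa'$ makes all of the rows
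owned by $B$ vanish, and gives $x_1=1$.
So $M''$ is private.

A qualified set can obtain from $Mx$ a linear form
$$x_1+q\sum_{i=1}^wc_ix_i$$
with integer coefficients $c_i$.
In case (a) it can also obtain, for each $i$, a form congruent to $x_i$ modulo $q'$.
Subtracting $qc_i$ times this form, for each $i$,
leaves a form congruent to $x_1$ modulo $qq'$.
In case (b) it can obtain each $qx_i$ exactly,
and subtracting $\sum_ic_i(qx_i)$ leaves $x_1$.
\end{proof}

\begin{theorem}
If $s=\msp_{\F_p}(\Gamma)$, then $\msp_{\Z/p^k}(\Gamma)\le(2s+1)^k$ for all $k\ge1$.
\label{thm:lift}
\end{theorem}

\begin{proof}
Let $M$ be the matrix given by Lemma~\ref{lem:integer} with $q=p$.
By induction, Lemma~\ref{lem:compose}(a) gives a private matrix with $s_k$ rows
which reconstructs modulo $p^k$, where $s_1=s$ and $s_k=s+(2s+1)s_{k-1}$.
Thus $s_k=((2s+1)^k-1)/2$.
The reduction of this matrix modulo $p^k$ is a $\Z/p^k$-scheme.
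\end{proof}

\begin{theorem}
Let $s_0=\msp_{\Q}(\Gamma)$,
and let $s$ be the maximum of $\msp_{\Z/q}(\Gamma)$ over all prime powers $q$.
Then
$$\max(s_0,s)\ \le\ \msp_{\Z}(\Gamma)\ \le\ ns+(2ns+1)s_0.$$
\label{thm:global}
\end{theorem}

\begin{proof}
The lower bound holds because a $\Z$-scheme is a scheme over every ring.

For the upper bound, take a $\Q$-scheme of size $s_0$,
choose a vector $\kappa$ for each forbidden set,
and let $g$ be a common denominator of all of these vectors.
Divide every column except the first by $g$,
and multiply the corresponding entries of each $\kappa$ by $g$.
Then multiply the whole matrix by a positive integer that clears its denominators.
The result is a private integer matrix $M'$ which satisfies (R) over $\Q$.
There are finitely many qualified sets,
so $M'$ reconstructs the multiple $q$ for some integer $q\ge2$.

For each maximal prime power dividing $q$,
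take a scheme of size at most $s$ modulo that prime power.
Pad these schemes with zeros so that each party owns exactly $s$ rows
and the numbers of columns agree.
The Chinese remainder theorem,
applied to the matrices and to the vectors in (R) and (P),
gives a $\Z/q$-scheme of size $ns$.
Lemma~\ref{lem:integer} turns it into a private matrix $M$
with $ns$ rows and $2ns+1$ columns which reconstructs modulo $q$.
Applying Lemma~\ref{lem:compose}(b) to $M$ and $M'$ gives the required $\Z$-scheme.
\end{proof}

By Corollary~\ref{cor:separation}, no polynomial upper bound of this kind holds
if the prime powers in Theorem~\ref{thm:global} are replaced by primes.
By Theorem~\ref{thm:lift}, applied to the same structures at each prime,
it also fails if their exponents are bounded by any constant.

\end{document}
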